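\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\BBA}{{\mathbb A}}
\newcommand{\BBC}{{\mathbb C}}
\newcommand{\BBP}{{\mathbb P}}
\newcommand{\BBR}{{\mathbb R}}
\newcommand{\BBZ}{{\mathbb Z}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\supp}{\mathrm{supp}}
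\newcommand{\ind}{\mathrm{ind}}

\begin{document}

\title[The descent property for locally free modules]{The descent property for locally free modules of infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that local freeness of modules descends along a faithfully flat ring homomorphism of finite presentation, and along all its base changes, if and only if every fibre has a zero-cycle of degree one. In particular, it does not descend along fppf coverings in general, which answers a question from the Stacks Project.
\end{abstract}

\maketitle

\section{Introduction}

Let $\lambda:R\to S$ be a homomorphism of commutative rings. A property of modules \textsl{ascends} along $\lambda$ if it passes from every $R$-module $M$ to the $S$-module $M\otimes_RS$, and it \textsl{descends} along $\lambda$ if it passes from $M\otimes_RS$ back to $M$. The basic result for modules which are not finitely generated is the theorem of Raynaud and Gruson that projectivity descends along faithfully flat homomorphisms, \cite{RG} (see \cite{Perry} and \cite[Tag 058B]{Stacks} for a corrected proof). It underlies Drinfeld's definition of infinite dimensional vector bundles, \cite{Dr}, and it has been extended to $1$-tilting modules in \cite{HST} and to $2$-term silting complexes in \cite{Br}. Longer silting complexes are studied in \cite{BHM}.

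This paper is about the classical notion of vector bundle. An $R$-module $M$ is \textsl{locally free} if there are $a_1,\dots,a_n\in R$, generating the unit ideal, such that each $M[1/a_i]$ is a free $R[1/a_i]$-module. This property ascends along every homomorphism, and in finite rank it descends along faithfully flat ones. In infinite rank, \cite[Tag 05VF]{Stacks} gives an example where faithfully flat descent fails, with an algebra which is not finitely generated. The following question is left open there:
\begin{quote}
\textsl{If $R\to S$ is faithfully flat and of finite presentation, and $M\otimes_RS$ is a free $S$-module, must $M$ be locally free?}
\end{quote}
As is noted in the same place, the answer is positive for noetherian $R$, by the results of Bass on big projective modules, \cite{Bass}. We do not know of an earlier answer in general.

We will see that the answer is negative, already for an \'etale covering of degree two, Example \ref{moebius}. Our main result determines the homomorphisms for which it is positive after every base change. By Theorem \ref{main}, they are exactly those for which every fibre $\Spec(S\otimes_R\kappa(\frakp))$ has a zero-cycle of degree one. The sufficiency of this condition comes from Theorem \ref{descent}, which shows that it even makes freeness of infinite rank descend, without any noetherian or dimension hypothesis. It follows that the Zariski and the Nisnevich topologies define the same locally free modules, Corollary \ref{locally-free}. The \'etale topology defines a strictly larger class, and the fppf topology a still larger one, Example \ref{ramified}.

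The descent argument adapts the strategy used by Breaz for silting complexes. In \cite[Theorem 3.16, Claim 1]{Br} the non-vanishing of the fibres of a projective module produces an epimorphism over a closed subset of the spectrum, which is then lifted to $R$. In \cite[Proposition 3.12]{Br} an obstruction is removed by showing that it would be visible at a residue field. The counterparts of these two steps are Lemma \ref{lifting}, together with Proposition \ref{coprime}, and Proposition \ref{residue}. Our freeness criterion, Lemma \ref{criterion}, is a form of the argument of \cite{Bass}. The use of polynomials of coprime degrees without roots in order to trivialize invertible modules goes back to the theory of holomorphy rings, \cite{Ro}. In the opposite direction we use external sums of bundles over an infinite product, a device of Dixmier and Douady, \cite{DD}. To construct suitable bundles from an arbitrary fibre we combine intersection theory with Greenberg's approximation theorem, \cite{Gr}; resolution of singularities is not needed.

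All rings and algebras are commutative and unital. We write $\kappa(\frakp)$ for the residue field of a prime ideal $\frakp$, and we call the $\kappa(\frakp)$-algebras $S\otimes_R\kappa(\frakp)$ the \textsl{fibres} of $R\to S$. The \textsl{index} $\ind(C)$ of a finitely generated algebra $C$ over a field $k$ is the greatest common divisor of the degrees $[C/\frakm:k]$, where $\frakm$ runs over the maximal ideals of $C$; we put $\ind(0)=0$. Thus $\ind(C)=1$ means that $\Spec(C)$ has a zero-cycle of degree one. Throughout, $\alpha$ is an infinite cardinal and $\ell$ is a prime number.

\section{The descent property}

We first record the behaviour of the index under field extensions.

\begin{lemma}\label{index}
Let $C$ be a finitely generated algebra over a field $k$.
\begin{enumerate}[{\rm (a)}]
\item If $\ind(C)=1$ then $\ind(C\otimes_kK)=1$ for every field extension $K$ of $k$.
\item If $\ell\mid\ind(C)$ then there is an algebraic extension $K$ of $k$ such that $\ell\mid\ind(C\otimes_kK)$ and $K$ has no proper finite extension of degree prime to $\ell$.
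\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ell\nmid\ind(C)$ if and only if $C$ maps to a $k$-algebra of finite dimension prime to $\ell$. Indeed, the composition factors of such an algebra are its residue fields, so one of them has degree prime to $\ell$, and the image of $C$ in it is a subfield. This gives (a).

For (b), consider the fields $k\subseteq K\subseteq\overline{k}$ with $\ell\mid\ind(C\otimes_kK)$. A finite dimensional algebra over the union of a chain of fields, together with a homomorphism from $C$, is defined over a member of the chain. Hence Zorn's Lemma provides a maximal such $K$. If $[K':K]$ is prime to $\ell$ then a $K'$-algebra of dimension prime to $\ell$ also has dimension prime to $\ell$ over $K$. So $\ell\mid\ind(C\otimes_kK')$, and $K'=K$.
\end{proof}

From here up to Proposition \ref{residue}, $M$ is a projective $R$-module generated by at most $\alpha$ elements. We recall Eilenberg's swindle: if $M\oplus M'\cong R^{(\alpha)}$ then
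\begin{equation}\label{swindle}
M\oplus R^{(\alpha)}\cong M\oplus(M'\oplus M)^{(\omega)}\cong (M\oplus M')^{(\omega)}\cong R^{(\alpha)}.
\end{equation}
We say that an $R$-algebra $A$ \textsl{trivializes} $M$ if $M\otimes_RA\cong A^{(\alpha)}$. The zero ring trivializes $M$, and if $A$ trivializes $M$ then so does every $A$-algebra.

Fix a dual basis $(x_i,\xi_i)_{i\in I}$ of $M$ with $|I|=\alpha$. So $x_i\in M$, $\xi_i\in\Hom_R(M,R)$, and for every $x\in M$ the set $\supp(x)=\{i\mid\xi_i(x)\neq0\}$ is finite and $x=\sum_i\xi_i(x)x_i$. A subset $J\subseteq I$ is \textsl{small} if $|J|<\alpha$. For an $R$-algebra $A$ we put
$$T_J(A)=\sum_{i\in I\setminus J}A\,(\xi_i\otimes_RA)\subseteq\Hom_A(M\otimes_RA,A).$$
The dual basis of $M$ induces one of $M\otimes_RA$, so all the statements below can be applied over $A$.

\begin{lemma}\label{criterion}
We have $M\cong R^{(\alpha)}$ if and only if $T_J(R)$ contains an epimorphism for every small set $J$.
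\end{lemma}

\begin{proof}
Suppose that $M$ has a basis of cardinality $\alpha$, and let $J$ be small. The elements $x_j$, $j\in J$, involve fewer than $\alpha$ basis elements. Hence there is a basis element $e$ whose coordinate functional $e^*$ vanishes on all of them. Then $\sum_{i\in\supp(e)}e^*(x_i)\xi_i$ belongs to $T_J(R)$, and it sends $e$ to $e^*(e)=1$.

Conversely, we choose by recursion on $\beta<\alpha$ a finite set $I_\beta\subseteq I$, a functional $\varphi_\beta\in\sum_{i\in I_\beta}R\xi_i$ and an element $y_\beta\in M$ with $\varphi_\beta(y_\beta)=1$, in such a way that $I_\beta$ is disjoint from the small set $\bigcup_{\gamma<\beta}(I_\gamma\cup\supp(y_\gamma))$. The sets $I_\beta$ are pairwise disjoint, so the $\varphi_\beta$ define a homomorphism $\varphi:M\to R^{(\alpha)}$. We have $\varphi_\beta(y_\gamma)=0$ for $\beta>\gamma$. Therefore $\varphi(y_\gamma)$ is the sum of the basis vector of index $\gamma$ and a combination of earlier basis vectors. By transfinite induction $\varphi$ is surjective. Thus $M\cong\ker(\varphi)\oplus R^{(\alpha)}$, and we apply \eqref{swindle} to $\ker(\varphi)$.
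\end{proof}

\begin{lemma}\label{lifting}
Let $a\in R$ be such that $R/aR$ trivializes $M$, and let $J$ be small. If $T_J(R[1/a])$ contains an epimorphism then so does $T_J(R)$.
\end{lemma}

\begin{proof}
Clearing denominators, we find $\varphi\in T_J(R)$, $y\in M$ and $n\geq1$ with $\varphi(y)=a^n$. Put $J'=J\cup\supp(y)$. By Lemma \ref{criterion}, $T_{J'}(R/aR)$ contains an epimorphism. Lifting it, we obtain $\eta\in T_{J'}(R)$ and $e\in M$ with $\eta(e)\equiv1$ modulo $a$. Note that $\eta(y)=0$. The functional
$$\psi=\varphi+(1-\varphi(e))\eta\in T_J(R)$$
satisfies $\psi(y)=a^n$ and $\psi(e)\equiv1$ modulo $a$, hence it is surjective.
\end{proof}

Combining the last two lemmas, we get

\begin{corollary}\label{two-pieces}
If $a\in R$ and both $R/aR$ and $R[1/a]$ trivialize $M$ then $M\cong R^{(\alpha)}$.
\end{corollary}

The next lemma is the place where coprime degrees are used. A row of elements of a ring is \textsl{unimodular} if its entries generate the unit ideal.

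\begin{lemma}\label{no-roots}
Let $A$ be a ring, and let $f_1,\dots,f_r\in A[x]$ be monic polynomials of positive degrees $d_1,\dots,d_r$ with $\gcd(d_1,\dots,d_r)=1$. Suppose that $f_j(a)$ is invertible for all $a\in A$ and all $j$. Let $N$ be an $A$-module and let $T$ be a submodule of $\Hom_A(N,A)$ such that $\sum_{\varphi\in T}\varphi(N)=A$. Then $T$ contains an epimorphism.
\end{lemma}

\begin{proof}
Let $F_j(X,Y)=Y^{d_j}f_j(X/Y)$. For every maximal ideal $\frakm$ of $A$ the polynomial $f_j$ has no root in $A/\frakm$, so the form $F_j$ has no non-trivial zero over $A/\frakm$.

We first show that unimodular pairs can be lifted from every quotient $A/\fraka$ to $A$. Choose integers $n_j$ with $\sum_jn_jd_j=1$. If $(a,b)\in A^2$ is unimodular then all $F_j(a,b)$ are units, and the unit $\prod_jF_j(a,b)^{n_j}$ is congruent to $a$ modulo $b$. Hence $a+tb$ is a unit for some $t\in A$. Now suppose only that $(a,b)$ is unimodular modulo $\fraka$, say $aa'+bb'+c=1$ with $c\in\fraka$. Then $a+t(bb'+c)$ is a unit for some $t$, and $(a+tc,b)$ is the required lift.

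Choose a relation $\sum_{i=1}^n\varphi_i(y_i)=1$, with $\varphi_i\in T$ and $y_i\in N$, such that $n$ is minimal. Suppose that $n\geq2$, and put
$$c=\sum_{i\geq3}\varphi_i(y_i),\qquad B=(\varphi_i(y_j))_{1\leq i,j\leq2},\qquad \overline{A}=A/(c,\det B).$$
Over $\overline{A}$ the matrix $B$ has trace $1$ and determinant $0$, so it is an idempotent of rank one. Its rows $s_1,s_2$ generate an invertible direct summand $L$ of $\overline{A}^{\,2}$. The element $F_j(s_1,s_2)\in L^{\otimes d_j}$ is non-zero modulo every maximal ideal, hence $L^{\otimes d_j}\cong\overline{A}$. Since $\gcd(d_1,\dots,d_r)=1$, we obtain $L\cong\overline{A}$.

Let $\overline{w}B$ be a generator of $L$, where $\overline{w}\in\overline{A}^{\,2}$. This row is unimodular because $L$ is a direct summand. Therefore $\overline{w}$ is unimodular, and we can lift it to a unimodular row $w=(w_1,w_2)\in A^2$. For $\varphi=w_1\varphi_1+w_2\varphi_2\in T$ we have $(\varphi(y_1),\varphi(y_2))=wB$. If a maximal ideal $\frakm$ contains $c$ and both entries of $wB$ then it contains $\det B$, since $w\neq0$ modulo $\frakm$. This is impossible, as $\overline{w}B$ is unimodular. Thus $\varphi(y)+ac=1$ for some $y\in N$ and $a\in A$. This is a relation of length $n-1$, a contradiction.
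\end{proof}

\begin{proposition}\label{coprime}
Let $f_1,\dots,f_r\in R[x]$ be monic polynomials of positive degrees $d_1,\dots,d_r$ with $\gcd(d_1,\dots,d_r)=1$. If every algebra $R[x]/(f_j)$ trivializes $M$ then $M\cong R^{(\alpha)}$.
\end{proposition}

\begin{proof}
Let $\Sigma=\{h\in R\mid R/hR\textrm{ trivializes }M\}$. We have $1\in\Sigma$. Corollary \ref{two-pieces}, applied over $R/gR$, shows the following: if $h\in\Sigma$, $g\in R$ and $(R/gR)[1/h]$ trivializes $M$ then $g\in\Sigma$.

We use this twice. If $h,h'\in\Sigma$ then $(R/hh'R)[1/h]$ is an algebra over $R/h'R$, so $hh'\in\Sigma$. If $h\in\Sigma$, $a\in R$, and $g=F_j(a,h)$, where $F_j$ is the homogenization of $f_j$, then $a/h$ is a root of $f_j$ in $(R/gR)[1/h]$. This ring is therefore an algebra over $R[x]/(f_j)$, so $g\in\Sigma$. It follows that $\Sigma$ is multiplicatively closed, and that the $f_j$ take only invertible values on $A=\Sigma^{-1}R$.

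Let $J$ be small, and let $\frakp\in\Spec(R)$. Some field extension of $\kappa(\frakp)$ contains a root of $f_1$, so $M\otimes_R\kappa(\frakp)$ has dimension $\alpha$. It is not spanned by the images of the $x_j$, $j\in J$, hence $\xi_i\otimes_R\kappa(\frakp)\neq0$ for some $i\notin J$. As $\frakp$ is arbitrary, $\sum_{i\notin J}\xi_i(M)=R$.

By Lemma \ref{no-roots}, $T_J(A)$ contains an epimorphism. Then $T_J(R[1/h])$ contains an epimorphism for some $h\in\Sigma$, and so does $T_J(R)$ by Lemma \ref{lifting}. We conclude by Lemma \ref{criterion}.
\end{proof}

The vector spaces $M\otimes_R\kappa(\frakp)$ cannot tell whether $M$ is free. To obtain a test on residue fields we associate to $M$ the class $\CC_M$ of all $R$-algebras $A$ for which there is a homomorphism of $R$-algebras $A_0\to A$, where $A_0$ is \textsl{finitely presented} and trivializes $M$.

\begin{lemma}\label{class}
Let $A$ be an $R$-algebra.
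\begin{enumerate}[{\rm (i)}]
\item The zero ring is in $\CC_M$. If $A\in\CC_M$ then $A$ trivializes $M$, and all $A$-algebras are in $\CC_M$.
\item If a direct limit of $R$-algebras is in $\CC_M$ then so is one of its terms.
\item If $a\in A$ and $A/aA,\ A[1/a]\in\CC_M$ then $A\in\CC_M$.
\item Let $f_1,\dots,f_r\in A[x]$ be monic polynomials of positive degrees with greatest common divisor one. If $A[x]/(f_j)\in\CC_M$ for all $j$ then $A\in\CC_M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements (i) and (ii) follow from the definition. For (iv), write $A$ as a direct limit of finitely presented $R$-algebras $A_\beta$. We can assume that the $f_j$ come from compatible monic polynomials over all the $A_\beta$. By (i) and (ii) there is $\beta$ such that all the algebras $A_\beta[x]/(f_j)$ trivialize $M$. Then $A_\beta$ trivializes $M$ by Proposition \ref{coprime}, so $A\in\CC_M$. The proof of (iii) is the same, with Corollary \ref{two-pieces} in place of Proposition \ref{coprime}.
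\end{proof}

\begin{proposition}\label{residue}
The following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $M\cong R^{(\alpha)}$;
\item $\kappa(\frakp)\in\CC_M$ for every $\frakp\in\Spec(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1)$\Rightarrow$(2) In this case $R\in\CC_M$.

(2)$\Rightarrow$(1) Suppose that $R\notin\CC_M$. By Lemma \ref{class}(ii) and Zorn's Lemma there is an ideal $\frakp$ which is maximal such that $D=R/\frakp\notin\CC_M$. Then $D\neq0$. If $0\neq a\in D$ then $D/aD\in\CC_M$, hence $D[1/a]\notin\CC_M$ by Lemma \ref{class}(iii). If we had $ab=0$ with $a,b\neq0$ then $D[1/a]$ would be an algebra over $D/bD\in\CC_M$, which is impossible. So $\frakp$ is prime, and $\kappa(\frakp)=\varinjlim_{a\neq0}D[1/a]$ is not in $\CC_M$, by Lemma \ref{class}(ii). This contradicts (2).
\end{proof}

\begin{theorem}\label{descent}
Let $\lambda:R\to S$ be a homomorphism of finite presentation whose fibres have index one. If $M$ is a projective $R$-module such that $M\otimes_RS\cong S^{(\alpha)}$ then $M\cong R^{(\alpha)}$.
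\end{theorem}

\begin{proof}
By Kaplansky's theorems, \cite{Ka}, projective modules are direct sums of countably generated modules, and over local rings they are free. Write $M=\bigoplus_\beta M_\beta$ with $M_\beta$ countably generated. At most $\alpha$ of the modules $M_\beta\otimes_RS$ are non-zero. The fibres of $\lambda$ are non-zero, so $M_\beta\otimes_RS=0$ implies that $M_\beta\otimes_R\kappa(\frakp)=0$ for all $\frakp$, hence that $M_\beta=0$. Thus $M$ is generated by at most $\alpha$ elements, and the above results apply. Note that $S\in\CC_M$.

By Proposition \ref{residue} it is enough to show that $\kappa(\frakp)\in\CC_M$ for all $\frakp$. Suppose that this fails for some $\frakp$, and let $\overline{K}$ be an algebraic closure of $\kappa(\frakp)$. By Lemma \ref{class}(ii) there is a field $\kappa(\frakp)\subseteq K\subseteq\overline{K}$ which is maximal such that $K\notin\CC_M$. For every $\theta\in\overline{K}\setminus K$ we have $K(\theta)\in\CC_M$. Lemma \ref{class}(iv), applied to minimal polynomials, shows that there is a prime $\ell$ which divides $[K(\theta):K]$ for all such $\theta$ (any prime will do if $K=\overline{K}$).

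By Lemma \ref{index}(a), some residue field $L$ of $S\otimes_RK$ has finite degree prime to $\ell$ over $K$. Every element of $L$ has degree prime to $\ell$ over $K$, so $L=K$. Therefore $K$ is an $S$-algebra, and $K\in\CC_M$, a contradiction.
\end{proof}

\begin{corollary}\label{locally-free}
Let $\lambda:R\to S$ be faithfully flat and of finite presentation, with fibres of index one. Then local freeness descends along $\lambda$. In particular, it descends along Nisnevich coverings, i.e. along \'etale homomorphisms all of whose fibres have a rational point.
\end{corollary}

\begin{proof}
Suppose that $M\otimes_RS$ is locally free. Replacing $S$ by the product of the rings in a finite Zariski covering does not change the indices of the fibres. So we can assume that $S$ is a finite product of rings over each of which $M$ becomes free. Then $M\otimes_RS$ is projective, and $M$ is projective by the theorem of Raynaud and Gruson.

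The map $\Spec(S)\to\Spec(R)$ is open and surjective, so the function $\frakp\mapsto\dim_{\kappa(\frakp)}M\otimes_R\kappa(\frakp)$ is locally constant. After localizing $R$ we can assume that it is constant, and then $M\otimes_RS$ is free. If its rank is infinite we apply Theorem \ref{descent}. If its rank is finite then $M$ is finitely generated by faithful flatness, and a finitely generated projective module is locally free.
\end{proof}

\section{The obstruction to descent}

The aim of this section is to show that the condition on the fibres is also necessary. All our modules come from the following construction.

Let $D$ be a ring, let $A$ be a $D$-algebra with an augmentation $\varepsilon:A\to D$, and let $P$ be a finitely generated projective $A$-module of constant positive rank. For a set $I$ we denote by $A_I$ the tensor product over $D$ of copies of $A$ indexed by $I$. It is again augmented. We put
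$$P_I=\bigoplus_{i\in I}P\otimes_{A,\iota_i}A_I,$$
where $\iota_i:A\to A_I$ is the inclusion of the $i$-th factor. For $I=\{1,\dots,n\}$ we write $A_n$ and $P_n$.

\begin{lemma}\label{powers}
Suppose that $|I|=\alpha$.
\begin{enumerate}[{\rm (a)}]
\item If $C$ is a $D$-algebra and $P\otimes_DC$ has a direct summand isomorphic to $A\otimes_DC$ then $P_I\otimes_DC\cong(A_I\otimes_DC)^{(\alpha)}$.
\item Suppose that $D$ is a field and that for no $n\geq1$ is there an epimorphism $P_n\to A_n$. Then for every integer $r\geq0$ the $A_I$-module $A_I^r\oplus P_I$ is not locally free.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The projective module $P_I\otimes_DC$ is generated by $\alpha$ elements and it has a free direct summand of rank $\alpha$, so \eqref{swindle} applies.

(b) Otherwise there is $g\in A_I$ with $\varepsilon(g)\neq0$ such that $(A_I^r\oplus P_I)[1/g]$ is free, necessarily of infinite rank. Choose a finite set $I_0\subseteq I$ with $g\in A_{I_0}$. Some coordinate functional of this free module vanishes on $A_I^r$ and on the summands indexed by $I_0$, because these are finitely generated. It is then surjective on the sum of the summands indexed by a finite set $I_1\subseteq I\setminus I_0$. Applying $\varepsilon$ to all the factors outside $I_1$ defines a ring homomorphism $A_I[1/g]\to A_{I_1}$. By extension of scalars we obtain an epimorphism $P_{I_1}\to A_{I_1}$, a contradiction.
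\end{proof}

This already answers the question from \cite[Tag 05VF]{Stacks}.

\begin{example}\label{moebius}
Let $D=\BBR$ and $A=\BBR[u,v]/(u^2+v^2-1)$, with the augmentation given by the point $(1,0)$. Let $P$ be the image of the idempotent matrix
$$\frac12\begin{pmatrix}1+u&v\\ v&1-u\end{pmatrix}.$$
On the circle, $P$ defines the M\"obius line bundle. The top Stiefel--Whitney class of the bundle defined by $P_n$ on the torus $(S^1)^n$ is the product of the $n$ standard generators of $H^1((S^1)^n,\BBZ/2\BBZ)$. It is non-zero, so there is no epimorphism $P_n\to A_n$. On the other hand, $P\otimes_\BBR\BBC$ is free, since $A\otimes_\BBR\BBC\cong\BBC[z,z^{-1}]$ is a principal ideal domain.

Take an infinite set $I$, and put $R=A_I$, $M=P_I$ and $S=R\otimes_\BBR\BBC$. Then $R\to S$ is finite \'etale of degree two. By Lemma \ref{powers}, $M\otimes_RS$ is free and $M$ is not locally free.
\end{example}

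For a general fibre we replace the Stiefel--Whitney class by a Chern number modulo $\ell$. The variety $Z$ in the next lemma may be singular, and $Z\setminus Y$ may have rational points.

\begin{lemma}\label{chern}
Let $K$ be a field without proper finite extensions of degree prime to $\ell$. Let $Z$ be an integral projective $K$-scheme which contains $\BBA^N_K$, $N\geq1$, as an open subscheme. Let $\CL$ be a very ample line bundle on $Z$, let $\delta\in H^0(Z,\CL^{\otimes\ell})$, and let $Y=\Spec(A)$ be the affine open subset where $\delta$ does not vanish. Let $\CE$ be a globally generated vector bundle of rank $N$ on $Z$. Suppose that
\begin{enumerate}[{\rm (i)}]
\item the degree of $c_N(\CE)\cap[Z]$ is prime to $\ell$;
\item every $K$-morphism $\Spec(K[[t]])\to Z$ which sends the generic point into $\BBA^N_K$ sends the closed point into $Y$.
\end{enumerate}
If $P=H^0(Y,\CE)$ then for no $n\geq1$ is there an epimorphism $P_n\to A_n$.
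\end{lemma}

\begin{proof}
The open subscheme $\BBA^{nN}_K$ is schematically dense in $Z^n$, so $Z^n$ is integral. The hypotheses hold for $Z^n$, with the external tensor powers of $\CL$ and $\delta$ and the external direct sum of $n$ copies of $\CE$; the degree in (i) is replaced by its $n$-th power. So we can assume that $n=1$.

Suppose that there is an epimorphism $P\to A$. It splits, hence $\CE$ has a nowhere vanishing section $s$ on $Y$. For some $c\geq1$ the section $\delta^cs$ extends to a global section $\sigma$ of $\CF=\CE\otimes\CL^{\otimes\ell c}$. The bundle $\CF$ is globally generated. We have
$$c_N(\CF)=\sum_{i=0}^N(\ell c)^i\,c_1(\CL)^i\,c_{N-i}(\CE),$$
so the degree $d$ of $c_N(\CF)\cap[Z]$ is prime to $\ell$.

We view $V=H^0(Z,\CF)$ as an affine space over $K$. The zero scheme of the universal section on $Z\times V$ is a vector bundle of rank $\dim V-N$ over $Z$. It has the same dimension as $V$, and its part over $Z\setminus\BBA^N_K$ has smaller dimension. Hence there is a dense open subset $V^\circ\subseteq V$ such that every section given by a field-valued point of $V^\circ$ has a finite zero scheme contained in $\BBA^N$. The hypothesis on $K$ implies that $K$ is infinite, so we can choose $\sigma'\in V^\circ(K)$. The morphism $\BBA^1_K\to V$, $u\mapsto\sigma'+u\sigma$, sends the generic point into $V^\circ$. Thus $\sigma'+t^{-1}\sigma\in V^\circ(K((t)))$.

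It follows that the zero scheme $\Omega$ of $\sigma+t\sigma'$ on $Z_{K((t))}$ is finite and contained in the smooth open subset $\BBA^N_{K((t))}$. This section is therefore regular, and $[\Omega]$ represents the top Chern class of $\CF$, \cite[Proposition 14.1]{Fu}. So $\Omega$ has degree $d$ over $K((t))$, and it has a point whose residue field $F$ has degree prime to $\ell$.

The field $F$ is complete for a discrete valuation extending that of $K((t))$, and the residue degree divides $[F:K((t))]$. Hence its residue field is $K$, and its valuation ring $\CO_F$ is a power series ring in one variable over $K$. Since $Z$ is proper, our point extends to a $K$-morphism $z:\Spec(\CO_F)\to Z$. We have $z^*\sigma=-t\,z^*\sigma'$ in the free module $z^*\CF$, and $t$ lies in the maximal ideal of $\CO_F$. So $\sigma$ vanishes at the image of the closed point. By (ii) this image lies in $Y$, where $\sigma$ has no zeros, a contradiction.
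\end{proof}

To verify condition (ii) we need the linear bound in Greenberg's theorem.

\begin{theorem}\label{greenberg}\cite[Theorem 1]{Gr}
Let $\CO$ be an excellent henselian discrete valuation ring with uniformizer $t$, and consider a finite system of polynomial equations over $\CO$. There are integers $\nu_0\geq1$, $c\geq1$ and $s\geq0$ such that, for all $\nu\geq\nu_0$, every solution modulo $t^\nu$ is congruent modulo $t^{\lfloor\nu/c\rfloor-s}$ to a solution in $\CO$.
\end{theorem}

We will use it in the following form, obtained by taking $m=\max\{\nu_0,c(s+2)\}$: there is $m\geq2$ such that, for all $u\geq1$, every solution modulo $t^{mu}$ is congruent modulo $t^{u+1}$ to a solution in $\CO$. The moving argument in the next proof is the standard one from the theory of large fields, cf. \cite{CT}.

\begin{lemma}\label{inequality}
Let $K$ be a field, let $C=K[z_1,\dots,z_N]/(g_1,\dots,g_r)$ with all $g_j\neq0$, and let $G_j\in K[X_0,\dots,X_N]$ be the homogenization of $g_j$. Denote by $v$ the valuation of $K[[t]]$. If $\ell\mid\ind(C)$ then there is an integer $m\geq1$ such that
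$$\min_jv(G_j(x))\leq m\,v(x_0)$$
for all $x=(x_0,\dots,x_N)\in K[[t]]^{N+1}$ with $x_0\neq0$.
\end{lemma}

\begin{proof}
We first show that the system $G_1=\dots=G_r=0$ has no solution $y\in K[[t]]^{N+1}$ with $y_0\neq0$. Suppose that $y$ is such a solution. We apply Theorem \ref{greenberg} to the henselization $\CO$ of $K[t]_{(t)}$ and to a sufficiently long truncation of $y$. This gives a solution $y'\in\CO^{N+1}$ with $y'_0\neq0$. The ring $\CO$ is a directed union of local rings of smooth $K$-curves at rational points. Hence there are a regular integral projective curve $\Gamma$ over $K$, a rational point $p\in\Gamma$, a dense open subset $U\subseteq\Gamma\setminus\{p\}$, and a $K$-morphism $U\to\Spec(C)$, given by the functions $y'_i/y'_0$.

The degree of every closed point of $U$ is then divisible by $\ell$. By weak approximation there is a rational function on $\Gamma$ which has a simple zero at $p$ and is a unit at the other points of the finite set $\Gamma\setminus U$. The degree of its divisor is congruent to $1$ modulo $\ell$. This is impossible, since principal divisors have degree zero.

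Now let $m$ be given by Theorem \ref{greenberg} for $K[[t]]$, in the form stated above, and put $u=v(x_0)$. If $u=0$ then some $G_j(x)$ is a unit, because $\Spec(C)$ has no rational point. If $u\geq1$ and the inequality fails then $x$ is congruent modulo $t^{u+1}$ to a solution $y$. Then $y_0\neq0$, which we have just excluded.
\end{proof}

We can now characterize the descent property for locally free modules.

\begin{theorem}\label{main}
Let $\lambda:R\to S$ be a faithfully flat homomorphism of finite presentation, and let $\alpha$ be an infinite cardinal. The following are equivalent:
\begin{enumerate}[{\rm (1)}]
\item $\ind(S\otimes_R\kappa(\frakp))=1$ for every $\frakp\in\Spec(R)$;
\item for every $R$-algebra $R'$, local freeness descends along $R'\to R'\otimes_RS$;
\item for every $R$-algebra $R'$, every $R'$-module $M$ with $M\otimes_RS\cong(R'\otimes_RS)^{(\alpha)}$ is free;
\item for every $R$-algebra $R'$, every $R'$-module $M$ with $M\otimes_RS\cong(R'\otimes_RS)^{(\alpha)}$ is locally free.
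\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) is preserved by base change, by Lemma \ref{index}(a). So (1)$\Rightarrow$(2) is Corollary \ref{locally-free}, and (1)$\Rightarrow$(3) follows from the descent of projectivity and Theorem \ref{descent}. Each of (2) and (3) implies (4).

(4)$\Rightarrow$(1) Suppose that a prime $\ell$ divides the index of the fibre at $\frakp$. By Lemma \ref{index}(b) there is an extension $K$ of $\kappa(\frakp)$, without proper finite extensions of degree prime to $\ell$, such that $\ell$ divides the index of $C=S\otimes_RK$. We will construct a $K$-algebra $R'$ for which (4) fails.

The scheme $\Spec(C)$ is non-empty and has no rational point. In particular $K$ is not algebraically closed, and we can write
$$C=K[z_1,\dots,z_N]/(g_1,\dots,g_r)$$
with $N,r\geq1$ and $g_j\neq0$. Let $G_j$ and $m$ be as in Lemma \ref{inequality}. Increasing $m$, we can assume that $m\geq\deg G_j$ for all $j$. Let $H_1,\dots,H_q$ be the list of all the forms
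$$X_i^{m-\deg G_j}G_j,\qquad 0\leq i\leq N,\quad 1\leq j\leq r.$$
We identify $\BBA^N_K$ with the subset $X_0\neq0$ of $\BBP^N_K$, and we consider the morphism
$$\BBA^N_K\to\BBP^q_K,\qquad x\mapsto(x_0^m:H_1(x):\dots:H_q(x)).$$
Let $Z\subseteq\BBP^N_K\times\BBP^q_K$ be the closure of its graph, with the reduced structure, and let $\pi:Z\to\BBP^N_K$ be the first projection. Then $Z$ is integral and projective. The open subset $\pi^{-1}(\BBA^N_K)$ is the graph, and we identify it with $\BBA^N_K$. We denote the coordinates of $\BBP^q_K$ by $W_0,\dots,W_q$.

In every number of variables there is a form of positive degree over $K$ without non-trivial zeros in $K$. In two variables we take the homogenization $F$ of an irreducible polynomial of degree at least two, and we add a variable $X$ by passing from a form $\Theta$ to $F(\Theta,X^{\deg\Theta})$. Choose such forms $\Phi(X_0,\dots,X_N)$ and $\Psi(W_1,\dots,W_q)$; note that $\Psi$ does not involve $W_0$. Replacing them by powers, we can assume that they have the same degree $e$. We put
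$$\CL=\CO(e,e)|_Z,\qquad\delta=(\Phi\Psi)^\ell,\qquad\CE=\pi^*\CQ,$$
where $\CQ=\CO^{N+1}/\CO(-1)$ is the tautological quotient bundle on $\BBP^N_K$. Let $Y=\Spec(A)$ be the locus where $\delta$ does not vanish, and let $P=H^0(Y,\CE)$.

\begin{claim}\label{claim-1}
The $K$-algebra $A$ has an augmentation, and for no $n\geq1$ is there an epimorphism $P_n\to A_n$.
\end{claim}

We check the hypotheses of Lemma \ref{chern}. The bundle $\CE$ is globally generated of rank $N$. The class $c_N(\CQ)=c_1(\CO(1))^N$ has degree one and $\pi$ is birational, so (i) holds by the projection formula.

A morphism as in (ii) is given by a vector $x\in K[[t]]^{N+1}$, such that $x_0\neq0$ and some coordinate is a unit, together with the vector
$$w=t^{-\nu}(x_0^m,H_1(x),\dots,H_q(x)),$$
where $\nu$ is the least valuation of the entries in brackets. By Lemma \ref{inequality},
$$\min_jv(H_j(x))=\min_jv(G_j(x))\leq v(x_0^m).$$
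So one of $w_1,\dots,w_q$ is a unit. The reductions of $x$ and of $(w_1,\dots,w_q)$ modulo $t$ are non-zero vectors over $K$, hence they are not zeros of $\Phi$ and $\Psi$, respectively. This proves (ii), and Lemma \ref{chern} applies. Condition (ii) for a constant morphism shows that $\BBA^N(K)\subseteq Y(K)$, so $A$ has an augmentation.

\begin{claim}\label{claim-2}
The module $P\otimes_KC$ has a direct summand isomorphic to $A\otimes_KC$.
\end{claim}

The vector $(1,z_1,\dots,z_N)$ defines a section of the pullback of $\CQ$ to $Y\times\Spec(C)$. It is enough to see that this section vanishes nowhere. Suppose that it vanishes at a geometric point $(y,z)$. Then $\pi(y)=(1:z_1:\dots:z_N)$, so $y$ lies on the graph. Since $g_j(z)=0$ for all $j$, the coordinates $W_1,\dots,W_q$ vanish at $y$. Therefore $\delta$ vanishes at $y$, which is impossible for a point of $Y$.

\medskip

Finally, let $I$ be a set of cardinality $\alpha$, and put $R'=A_I$ and $M=P_I$. Then $R'$ is an $R$-algebra via $R\to K$, and we have $R'\otimes_RS=A_I\otimes_KC$ and $M\otimes_RS=P_I\otimes_KC$. By Claim \ref{claim-2} and Lemma \ref{powers}(a), $M\otimes_RS\cong(R'\otimes_RS)^{(\alpha)}$. By Claim \ref{claim-1} and Lemma \ref{powers}(b), $M$ is not locally free. So (4) fails.
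\end{proof}

The module from Example \ref{moebius} is free locally for the \'etale topology. Ramification gives modules for which even this fails, over any ground field.

\begin{example}\label{ramified}
Let $k$ be a field, $D=k[z]$ and $F=X_0^2-zX_1^2$. Let $\Spec(A)\subseteq\BBP^1_D$ be the locus where $F$ does not vanish, with the augmentation given by the section $(1:0)$, and let $P$ be the module of sections of $\CO(1)$ on it. For an infinite set $I$ we put
$$R=A_I,\qquad M=P_I,\qquad S=R[x]/(x^2-z).$$
Then $S$ is a free $R$-module of rank two. Over $D[x]/(x^2-z)$ the linear form $X_0-xX_1$ divides $F$, so it generates the extension of $P$. Hence $M\otimes_RS$ is free. We claim that there is no faithfully flat \'etale $R$-algebra $R'$ such that $M\otimes_RR'$ is locally free.

Suppose that $R'$ is such an algebra. After a Zariski refinement, $M\otimes_RR'$ is free. There are a finite set $I_0\subseteq I$ and a faithfully flat \'etale $A_{I_0}$-algebra $R'_0$ such that $R'=R'_0\otimes_DA_{I'}$, where $I'=I\setminus I_0$. The ring $\overline{k}[[z]]$ is strictly henselian, so the composition $A_{I_0}\to D\to\overline{k}[[z]]$ extends to $R'_0$. The polynomial $x^2-z$ is irreducible over $\overline{k}((z))$. By Lemma \ref{index}(b), this field has an extension $K$, without proper extensions of odd degree, in which $z$ is not a square.

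Put $B=K\otimes_DA$ and $Q=K\otimes_DP$. Extending scalars along $R'\to K\otimes_DA_{I'}=B_{I'}$, we find that $B_{I'}^{|I_0|}\oplus Q_{I'}$ is free. But $F$ has no zero in $\BBP^1(K)$, so Lemma \ref{chern} applies with $\ell=2$, $Z=\BBP^1_K$, $\CL=\CE=\CO(1)$ and $\delta=F$. This contradicts Lemma \ref{powers}(b).
\end{example}

We end with two comments on the hypotheses of Theorem \ref{main}.

\begin{remark}
(a) Finite presentation cannot be omitted, even if all the fibres have rational points. In Example \ref{moebius}, choose a Zariski covering $A\to A'$ such that $P\otimes_AA'$ is free, and let $A'_I$ be the tensor product over $\BBR$ of copies of $A'$ indexed by $I$. Then $A_I\to A'_I$ is faithfully flat, and every homomorphism from $A_I$ to a field extends to $A'_I$. However, $P_I$ becomes free over $A'_I$ and it is not locally free.

(b) The base changes in conditions (2)--(4) cannot be omitted either, because of Bass's theorem. The case which is relevant here can be read off from Lemma \ref{lifting}. Let $R$ be noetherian, and let $M$ be projective and generated by $\alpha$ elements, with $\dim M\otimes_R\kappa(\frakp)=\alpha$ for all $\frakp$. If $M\not\cong R^{(\alpha)}$, we can replace $R$ by a quotient over which this is still true and all of whose proper quotients trivialize $M$. For every small $J$ some element of $T_J(R)$ takes a value $a\neq0$. Then $T_J(R)$ contains an epimorphism by Lemma \ref{lifting}, and this contradicts Lemma \ref{criterion}.
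\end{remark}

\end{document}
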